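# Local Rediagonalization and the Uncertainty of the Gluon Distribution

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Hessian matrix of a global fit can be rediagonalized so that a few eigenvector sets describe the uncertainty of the parton distributions in one region of $x$. With existing methods, more sets are needed as more regions are included. We remove this growth by letting the transformation depend on $x$. We construct a single collection of $k$ pairs of error sets that serves every observable confined to a window of width $w$ in $\ln x$, wherever the window lies. Its worst error in the variance is at most three times that of the best $k$ pairs chosen separately for each window of width $W$, for any $W>3w$. A bound of this kind holds for every $W>2w$ and is impossible for $W<2w$. For the gluon, we also construct $k$ pairs that give the exact covariance of $g$ and its first $k-1$ derivatives at every $x$. They reproduce correlations between different points with an error of order $2k$ in the separation, which is optimal.

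## I. Introduction

Jet measurements at hadron colliders probe the gluon distribution $g(x,\mu)$ over a wide range of $x$. The uncertainty due to parton distribution functions (PDFs) is usually found by repeating a calculation for each eigenvector set of the Hessian method [1]. When the calculation is expensive, one wants as few sets as possible.

Pumplin *et al.* [2] observed that the eigenvectors can be rotated to suit a chosen observable. In their CT09 analysis, this rediagonalization placed most of the gluon uncertainty near $x=0.55$ in one pair of sets. They pointed out that they had no guarantee that a few directions would suffice.

The idea was developed in data set diagonalization [3], the META PDFs [4], the specialized minimal PDFs (SM-PDFs) [5], and the ePump optimization [6]. Reductions of this type remain in current use [7, 8]. All of them apply the same rotation at every $x$ and then discard some directions. The retained directions must therefore accommodate all regions of $x$ at once.

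In this paper, we use a different rotation at each $x$, so that the same error set is reused in different regions. The difficulty is to join the regions without spoiling observables that straddle them. We show that this can be done with no additional sets, and with an error that remains of second order in the discarded components. We also prove lower bounds that apply to every possible choice of error sets.

Our results are analytic and concern the symmetric Hessian uncertainty of any given fit. We improve the method of Ref. [2] and do not refit the gluon. Related work is discussed in Sec. VI, and the proofs are in the Appendices.

## II. Reduced sets in the Hessian method

### A. Observables and their uncertainties

Let the fit have $N$ coordinates $z_i$, scaled so that the acceptable fits are those with $|z|\le1$. Fix a reference scale $\mu_*$ and let $t=\ln x$ run over a bounded range. Any other monotonic function of $x$ would also do.

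Let $U(t)$ be the matrix with entries
$$U_{ia}(t)=\frac{1}{s_a(x)}\frac{\partial f_a(x,\mu_*)}{\partial z_i},$$
where $a$ labels the flavor and $s_a>0$ is any convenient normalization. This matrix is read off from the published eigenvector sets. We assume that it is bounded.

An observable $G$ has a linear response $\delta G=\sum_a\int c_a\,(\delta f_a/s_a)\,d\nu$. Here $\int d\nu$ is either an integral over $t$ or a sum over an interpolation grid. The function $c$ includes the evolution from $\mu_*$. The gradient of $G$ and its uncertainty are
$$P=\int U(t)\,c(t)\,d\nu,\qquad \Delta G=|P| . \tag{1}$$
We write $\|c\|^2=\int|c|^2d\nu$.

Any collection of $k<N$ symmetric pairs of error sets has the form
$$f_a^{\pm j}(x,\mu_*)=f_a^0(x,\mu_*)\pm s_a(x)H_{ja}(t),\qquad j=1,\dots,k, \tag{2}$$
and is carried to other scales by DGLAP evolution. To linear order, the usual sum in quadrature gives
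$$(\widetilde\Delta G)^2=\frac14\sum_j\left[G(f^{+j})-G(f^{-j})\right]^2=|Y|^2,\qquad Y=\int Hc\,d\nu . \tag{3}$$

A *window* is a closed interval $I$ of $t$. We measure the error of the collection on $I$ by
$$\mathcal E(I)=\sup\left\{\big|(\widetilde\Delta G)^2-(\Delta G)^2\big|\;:\;c\text{ supported in }I,\ \|c\|=1\right\}. \tag{4}$$
This covers every observable in the window, with weights of either sign, including observables that were not foreseen when the sets were made. Since $\mathcal E(I)$ is the norm of a symmetric form, it also bounds the errors in their covariances.

For example, dijets of mass $M$ and boost $y_b$ probe $x_{1,2}=(M/\sqrt s)\,e^{\pm y_b}$ at leading order. At factorization scale $\mu_*$, a bin $M_1<M<M_2$ with $|y_b|<y_0$ lies in a window of width $2y_0+\ln(M_2/M_1)$. Tails due to evolution and higher orders are treated in Sec. III C.

### B. What a fixed rotation can do

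Let $\lambda_1(I)\ge\lambda_2(I)\ge\dots$ be the eigenvalues of
$$\mathcal M(I)=\int_I UU^T d\nu . \tag{5}$$
This is the kind of matrix that ePump diagonalizes. Keeping its first $k$ eigenvectors gives $\mathcal E(I)=\lambda_{k+1}(I)$.

No $k$ pairs can do better on that window. Indeed, if $\lambda_{k+1}(I)>0$, consider the span of the first $k+1$ right singular vectors of the map $c\mapsto P$. Since $Y$ has only $k$ components, this span contains a unit $c$ with $Y=0$, and that $c$ has $|P|^2\ge\lambda_{k+1}(I)$. Every collection (2) therefore obeys
$$\sup_{|I|=w}\mathcal E(I)\;\ge\;\delta_k(w)\equiv\sup_{|I|=w}\lambda_{k+1}(I). \tag{6}$$
Thus $\delta_k(w)$ is the accuracy obtained by supplying separate optimal sets for every window.

A single fixed rotation can fall far short of this. Consider the gluon alone, normalized to its uncertainty, so that $U(t)=u(t)$ is a unit vector. Let $t$ cover a range of length $L$, with $d\nu=dt$, and define the correlation length
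$$\ell=\sup_s\int|u(s)\cdot u(t)|\,dt .$$
On this range, $\mathcal M$ has the same nonzero eigenvalues as the kernel $u(s)\cdot u(t)$, so $\lambda_1\le\ell$. Any $k$ pairs of acceptable fits $z=\pm v_j$ then satisfy
$$\int\sum_j(v_j\cdot u)^2dt=\sum_jv_j^T\mathcal Mv_j\le k\ell .$$
To retain a fraction $1-\epsilon$ of the variance at every $x$, they need
$$k\ge(1-\epsilon)\,L/\ell . \tag{7}$$
*With any fixed rotation, the number of sets grows at least in proportion to the number of correlation lengths covered.*

## III. Choice of eigenvectors as a function of $x$

### A. The construction

Choose the width $w$ of the observables, an integer $n\ge1$, and a width $W>(2+1/n)w$. Put $d=(w+\eta)/n$, with $\eta>0$ small enough that $2w+d+\eta\le W$. Place nodes at $t_m=md$, and proceed as follows.

1. For each node, diagonalize the matrix (5) on the window $J_m$ of width $W$ centered at $t_m$. Put its first $k$ orthonormal eigenvectors in the columns of an $N\times k$ matrix $V_m$, which we call a frame.

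2. Working from left to right, align each frame with the preceding one. If $V_m^TV_{m+1}=O_1\Sigma O_2^T$ is a singular value decomposition, replace $V_{m+1}$ by $V_{m+1}O_2O_1^T$. This makes $V_m^TV_{m+1}$ symmetric and positive semidefinite.

3. Choose smooth functions $\phi_m\ge0$ with $\sum_m\phi_m=1$, each supported in $|t-t_m|<(d+\eta)/2$. Use Eq. (2) with
$$H(t)=V(t)^TU(t),\qquad V(t)=\sum_m\phi_m(t)V_m . \tag{8}$$

Each new variation is a combination of the published ones, with smooth $x$-dependent coefficients. The matrix $V(t)$ is an average of frames, so its norm is at most 1. At each $x$, the new sets at $\mu_*$ therefore lie within the original uncertainty ellipsoid. They are used with the ordinary formula (3).

### B. Accuracy

Our main result, proved in Appendix A, is that *the sets (8) satisfy*
$$\delta_k(w)\;\le\;\sup_{|I|=w}\mathcal E(I)\;\le\;C_n\,\delta_k(W), \tag{9}$$
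*where $C_1=3$ and $C_n=(2n+1)^2$ for $n\ge2$.* We note the following.

- **The bound is universal.** The constant does not depend on $N$, $k$, the number of flavors, or the range of $x$. No gap between eigenvalues is needed, and neighboring frames need not be close to each other.

- **Joining regions costs no additional sets.** Take $W>3w$, and suppose that each window of width $W$ can be described to accuracy $\delta$ by its own $k$ pairs. Then one collection of $k$ pairs describes all windows of width $w$ to accuracy $3\delta$.

- **The threshold $W=2w$ is sharp.** Equation (9) applies to every $W>2w$ with a suitable $n$. For $W<2w$ and any $k$, Appendix B gives examples with $\delta_k(W)\le1$ in which the error of the best possible collection is arbitrarily large. We have not decided the endpoint $W=2w$.

The actual error is easy to check in an application. It is the largest absolute eigenvalue of the kernel $H(s)^TH(t)-U(s)^TU(t)$ on $I$.

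### C. Observables with tails

A response that falls as a power of $x$ has an exponential tail in $t$. To allow for this, take any node spacing $d$, with $\phi_m$ supported in $[t_{m-1},t_{m+1}]$. In step 1, use the matrices
$$\mathcal M_m^{(\gamma)}=\int e^{-2\gamma|t-t_m|}\,UU^Td\nu,\qquad\gamma>0 .$$
Let $\delta_k^{(\gamma)}$ be the largest of their $(k+1)$th eigenvalues. Then, for every observable, every node $t_p$, and every $\gamma'>\gamma$,
$$\big|(\widetilde\Delta G)^2-(\Delta G)^2\big|\le C\,\delta_k^{(\gamma)}\int e^{2\gamma'|t-t_p|}\,|c|^2d\nu, \tag{10}$$
with
$$C=1+\frac{32\,e^{2\gamma d}}{\left(1-e^{-(\gamma'-\gamma)d}\right)^2}.$$

This is also proved in Appendix A. The constant has not been optimized, but it is again independent of $N$, $k$, and the range of $x$. The argument for Eq. (6), applied in the weighted norm, shows that no collection can replace $C\delta_k^{(\gamma)}$ by less than $\delta_k^{(\gamma')}$.

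## IV. Uncertainty of the gluon distribution

### A. Sets that are exact at every $x$

For a single distribution, the optimal sets for narrow windows can be found exactly. Let $u(t)$ be the unit gradient of $g(x,\mu_*)$, so that $u(s)\cdot u(t)$ is the correlation between two values of $x$. Assume that $u$ and the uncertainty $\Delta g>0$ are smooth, and that $u,u',\dots,u^{(k-1)}$ are linearly independent at each $t$.

Orthonormalizing these derivatives gives the Frenet frame $e_1=u,e_2,\dots,e_k$. It obeys
$$e_j'=-\kappa_{j-1}e_{j-1}+\kappa_je_{j+1}\quad(j<k),\qquad e_k'=-\kappa_{k-1}e_{k-1}+q, \tag{11}$$
where $\kappa_0=0$ and $q$ is orthogonal to the frame. Put $\kappa_k=|q|$.

Let $B$ be the antisymmetric tridiagonal $k\times k$ matrix with $B_{j+1,j}=\kappa_j$. Solve $O'=-BO$ starting from the identity, so that $O(t)$ is orthogonal. Then define
$$V=(e_1,\dots,e_k)\,O,\qquad h=V^Tu,\qquad g^{\pm j}=g^0\pm h_j\,\Delta g . \tag{12}$$

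Appendix C proves three properties of these $k$ pairs.

1. At every $x$, they give the exact Hessian covariance matrix of $g$ and its first $k-1$ derivatives. Fewer pairs cannot do so.

2. If $K_j$ is the maximum of $\kappa_j$ between $s$ and $t$, then
$$|h(s)\cdot h(t)-u(s)\cdot u(t)|\le(K_1\cdots K_k)^2\,\frac{|t-s|^{2k}}{(2k)!}. \tag{13}$$
The coefficient is attained as $t\to s$.

3. Any smooth collection of $k$ pairs whose error in Eq. (13) is $O(|t-s|^{2k-1})$ at every $s$ equals (12) up to a constant orthogonal matrix. Hence neither the order nor the leading coefficient in Eq. (13) can be improved.

For an observable that depends on the gluon, the error in the variance is at most the double integral of $|c(s)c(t)|$ times the right side of Eq. (13).

By comparison, a fixed rotation gives the exact band $\Delta g(x)$ only if it retains the whole span of the vectors $u(t)$. For the input gluon of Ref. [2], with its five shape parameters free, this takes at least five pairs, and more flexible forms take more. With Eq. (12), two pairs give the exact uncertainties of the gluon and its slope, and their correlation, however many parameters there are.

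### B. A solvable example

Take the model correlation
$$u(s)\cdot u(t)=e^{-(s-t)^2/2\xi^2}$$
on a range of length $L$. This model has infinitely many directions, which Appendix C allows.

Its spectral density $p(\omega)$ is a Gaussian of variance $\xi^{-2}$. Orthonormalizing the derivatives of $u$ amounts to constructing the Hermite polynomials for $p$, so $\kappa_j=\sqrt j/\xi$. For $k=3$, up to a constant orthogonal matrix,
$$h(t)=\frac1{\sqrt3}\left(\sqrt2,\ \cos\frac{\sqrt3\,t}{\xi},\ \sin\frac{\sqrt3\,t}{\xi}\right).$$
The band is exact. By Eq. (13), all correlations at separations up to $\xi$ are correct to $1/120$, for any $L$.

Now consider any fixed rotation with $k$ retained directions. Its retained variance, integrated over $t$, is at most $\sum_{j\le k}\lambda_j$. In terms of the orthonormal eigenfunctions $\psi_j$ of the correlation kernel,
$$\sum_{j\le k}\lambda_j=\int p(\omega)\Psi(\omega)\,d\omega,\qquad\Psi(\omega)=\sum_{j\le k}\left|\int\psi_j(t)e^{i\omega t}dt\right|^2 .$$
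Bessel's inequality gives $\Psi\le L$, and Parseval's identity gives $\int\Psi\,d\omega=2\pi k$. Since $p$ decreases with $|\omega|$, the average retained fraction is at most
$$\int_{|\omega|\le\pi k/L}p(\omega)\,d\omega .$$

Retaining 99% of the variance therefore requires $\pi k\xi/L>2.57$, so $k>0.81\,L/\xi$. *For $L=20\xi$, every fixed rotation needs at least 17 pairs to meet a local accuracy of 1% that the new method meets with three.* The ratio grows without bound with $L$.

## V. Range of validity

The new sets are tools for propagating errors. They are not themselves global fits and need not satisfy the sum rules. Some such departure is unavoidable, because Eq. (7) applies to all collections of acceptable fits used in Eq. (3).

Because a set is reused in distant regions, Eq. (3) does not give the correlations between those regions. The following questions address this restriction.

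*Can distant correlations be recovered?* They can, if the frames are supplied with the sets. For an observable in a window of width $w$, let $V_0$ be the first frame that contributes there. Appendix A shows that
$$|V_0Y-P|\le\sqrt{(1+4n^2)\,\delta_k(W)}\;\|c\| . \tag{14}$$
The $k$ measured shifts thus determine the full $N$-component gradient, with an error of first order in the discarded components. Correlations follow from scalar products of these gradients. If the two beams probe different windows, as at forward rapidity, one varies each beam separately and adds the two reconstructed gradients.

*Can the method be combined with existing reduced sets?* Keep any fixed eigenvector pairs, with projector $\Pi$, and apply the construction to $(1-\Pi)U$. Equation (9) then holds with the eigenvalues of this remainder. For a completely general observable, both $|Y|$ and $|(1-\Pi)P|$ are at most
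$$b=\sum_a\int|c_a|\,|(1-\Pi)U_a|\,d\nu,$$
where $U_a$ is a column of $U$. The error in the variance is therefore at most $b^2$, a bound it shares with the fixed pairs alone.

*Must the window be a range of $x$?* The proof only needs an ordered family of gradients. One can let $t$ label the $p_T$ bins of a jet spectrum and $a$ its rapidity bins. Equation (9) then controls the covariance of nearby bins, whatever values of $x$ they probe. If the bins are linearly independent as functionals of the PDF variation, sets with the prescribed responses $H$ follow by solving a linear system.

## VI. Comparison with earlier methods

Rotation followed by truncation, as in Refs. [2–6], is the special case of Eq. (8) in which $V$ is constant. It is optimal for one window, and it remains the natural choice when a whole covariance matrix is wanted directly from the sets. For many windows it is limited by Eq. (7), while Eq. (9) has no such dependence on the range.

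Several of our ingredients come from other fields. Local ensemble Kalman filters use the idea that a small ensemble can suffice in each region of a large system [9]. Step 2 is the standard Procrustes alignment, a discrete form of parallel transport [10]. It has been applied to local principal components [11], and we analyze it with the usual principal angles [12].

When the windows have *exactly* rank $k$, a common rank-$k$ representation follows from positive semidefinite completion on chordal graphs [13], with no enlargement of the windows. Appendix B shows that this statement has no approximate version with a universal constant.

The closest constructions that we know align local factors in sequence to recover a covariance matrix from fragments [14, 15]. They concern matrices that have approximately low rank globally, and the bounds of Ref. [15] deteriorate as the smallest retained eigenvalue of an overlap decreases. Equation (9) allows arbitrary global rank and needs no lower bound on any eigenvalue.

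For stationary correlations, Eq. (12) reduces to the known Gaussian quadrature features [16], as in Sec. IV B. To our knowledge, the bounds (9) and (10), the threshold $W=2w$, and the nonstationary bound (13) are new.

## VII. Conclusion

We have extended Hessian rediagonalization by letting the choice of eigenvectors vary with $x$. For observables localized in $x$, the number of error sets is then determined by the most demanding single region, however many regions are covered. The error is within a universal factor of that of separately optimized sets on enlarged windows, and the threshold for the enlargement is a factor of two.

For the gluon, we have also found the unique smooth sets that reproduce local correlations to the highest possible order at all $x$.

The saving for a particular fit depends on its local eigenvalues, which we have not evaluated. They can be computed from the published eigenvector sets without repeating the global analysis.

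## Appendix A: Joining the local eigenvectors

### 1. Two neighboring frames

Define
$$R_m=1-V_mV_m^T,\qquad D_m=V_{m+1}-V_m,\qquad S_m=\tfrac12(V_{m+1}+V_m),$$
and put $r_m(v)=|R_mv|+|R_{m+1}v|$. We claim that, for all vectors $v$ and $\bar v$,
$$|D_m^Tv|\le r_m(v),\qquad 2\,|D_m^Tv\cdot S_m^T\bar v|\le r_m(v)\,r_m(\bar v). \tag{A1}$$
The second inequality involves only discarded components, even though $S_m^T\bar v$ may be large. It is the reason that the joining error is of second order.

A common orthogonal transformation of the two frames leaves (A1) unchanged. Since the frames are aligned, we may assume that their columns $p_j$ and $p_j'$ satisfy $p_i\cdot p_j'=\delta_{ij}\cos\theta_j$, with $0\le\theta_j\le\pi/2$. Columns with $\theta_j=0$ do not contribute to $D_m$. For the others, set
$$a_j=\frac{p_j'-p_j\cos\theta_j}{\sin\theta_j},\qquad a_j'=\frac{p_j-p_j'\cos\theta_j}{\sin\theta_j}.$$

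The $a_j$ are orthonormal and orthogonal to the columns of $V_m$. The $a_j'$ are orthonormal and orthogonal to those of $V_{m+1}$. Hence the vectors with components $\alpha_j(v)=a_j\cdot v$ and $\beta_j(v)=a_j'\cdot v$ obey
$$|\alpha(v)|\le|R_mv|,\qquad|\beta(v)|\le|R_{m+1}v| .$$
Direct substitution gives
$$p_j'-p_j=\tan\frac{\theta_j}2\,(a_j-a_j'),\qquad p_j'+p_j=\cot\frac{\theta_j}2\,(a_j+a_j').$$
Since $\tan(\theta_j/2)\le1$, it follows that
$$|D_m^Tv|\le|(\alpha-\beta)(v)|,\qquad2D_m^Tv\cdot S_m^T\bar v=(\alpha-\beta)(v)\cdot(\alpha+\beta)(\bar v). \tag{A2}$$
This proves (A1).

### 2. An identity for the error

Label the frames that contribute to an observable by $0,\dots,n$. Define
$$P_m=\int\phi_mUc\,d\nu,\qquad P_m^-=\sum_{i\le m}P_i,\qquad P_m^+=P-P_m^- .$$
Summation by parts gives
$$Y=\sum_mV_m^TP_m=V_0^TP+\sum_{m<n}D_m^TP_m^+ . \tag{A3}$$

Square this expression, using $|V_0^TP|^2=|P|^2-|R_0P|^2$. In the $m$th cross term, substitute
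$$V_0=S_m-\tfrac12D_m-\sum_{i<m}D_i .$$
The result is the exact identity
$$|Y|^2-|P|^2=-|R_0P|^2+2\sum_{m<n}D_m^TP_m^+\cdot S_m^TP-Z, \tag{A4}$$
where
$$Z=\sum_{0\le i\le m<n}(2-\delta_{im})\,D_i^TP_i^-\cdot D_m^TP_m^+ .$$

### 3. Proof of Eqs. (9) and (14)

Let $\|c\|=1$, with $c$ supported in a window $I$ of width $w$, and write $\delta=\delta_k(W)$. The nodes at distance less than $(d+\eta)/2$ from $I$ lie in an open interval of length $w+d+\eta=(n+1)d$. There are at most $n+1$ of them, and no other node contributes. Each of them has $I\subset J_m$.

For each such node and any function $\varphi$ with $|\varphi|\le1$, the choice of $V_m$ gives
$$\left|R_m\int\varphi\,Uc\,d\nu\right|^2\le\|R_m\mathcal M(J_m)R_m\|=\lambda_{k+1}(J_m)\le\delta . \tag{A5}$$
Thus $r_m\le2\sqrt\delta$ on $P$ and on every $P_i^\pm$.

By (A1), the three terms of (A4) are bounded in magnitude by $\delta$, $4n\delta$, and $4n^2\delta$. Their sum is $(2n+1)^2\delta$, as claimed.

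Equation (A3) also gives
$$V_0Y-P=-R_0P+V_0\sum_{m<n}D_m^TP_m^+ .$$
The two terms are orthogonal, with lengths at most $\sqrt\delta$ and $2n\sqrt\delta$. This proves Eq. (14).

It remains to obtain $C_1=3$. If only one frame contributes, (A5) suffices. For two frames, put $X=P_1-P_0$, so that $Y=S_0^TP+\frac12D_0^TX$. With $\rho^2=\frac12(|R_0P|^2+|R_1P|^2)\le\delta$, the parallelogram law gives
$$|Y|^2-|P|^2=-\rho^2-\tfrac14|D_0^TP|^2+\tfrac14|D_0^TX|^2+D_0^TX\cdot S_0^TP .$$
Let $A=\frac12|(\alpha+\beta)(P)|$, so that $A\le\rho$. Equations (A2) and (A5) imply
$$\tfrac14|D_0^TP|^2\le\rho^2-A^2,\qquad\tfrac14|D_0^TX|^2\le\delta,\qquad|D_0^TX\cdot S_0^TP|\le2A\sqrt\delta .$$
The error is therefore at most $-A^2+\delta+2A\sqrt\delta\le2\delta$. It is at least $-2\delta+A^2-2A\sqrt\delta\ge-3\delta$. Together with Eq. (6), this proves Eq. (9).

### 4. Proof of Eq. (10)

Now let the frames $0,\dots,n$ cover the whole range. We have
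$$2D_m^TP\cdot S_m^TP=|R_mP|^2-|R_{m+1}P|^2 .$$
Using this for $m<p$ turns (A4) into
$$|Y|^2-|P|^2=-|R_pP|^2+2\sum_{m\ge p}D_m^TP_m^+\cdot S_m^TP-2\sum_{m<p}D_m^TP_m^-\cdot S_m^TP-Z. \tag{A6}$$

Normalize the integral in Eq. (10) to 1, and write $\delta=\delta_k^{(\gamma)}$. The analog of (A5) is
$$\left|R_m\int\varphi\,Uc\,d\nu\right|\le\sqrt\delta\;\big\|e^{\gamma|t-t_m|}\varphi c\big\| .$$
In particular, $|R_pP|^2\le\delta$.

Let $d_m$ be the distance from $t_p$ to $[t_m,t_{m+1}]$, and put $\Gamma=2\sqrt\delta\,e^{\gamma d}$. For $j=m$ or $m+1$, the triangle inequality gives
$$\gamma|t-t_j|-\gamma'|t-t_p|\le\gamma(d+d_m).$$
Hence $r_m\le\Gamma e^{\gamma d_m}$ on $P$ and on $P_m^\pm$.

For $m\ge p$, the vector $P_m^+$ involves only $t\ge t_m$. There the same exponent is at most $\gamma d-\gamma'd_m$, so
$$r_m(P_m^+)\le\Gamma e^{-\gamma'd_m}.$$
By symmetry, the same bound holds for $r_m(P_m^-)$ when $m<p$.

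Apply (A1) to (A6) and sum the geometric series. Write
$$\sigma_1=\frac1{1-e^{-(\gamma'-\gamma)d}},\qquad\sigma_2=\frac1{1-e^{-\gamma'd}}.$$
The contributions are bounded as follows:

- The two single sums together give at most $2\Gamma^2\sigma_1$.
- The terms of $Z$ with $p\le i\le m$ give at most $2\Gamma^2\sigma_1\sigma_2$, as do those with $i\le m<p$.
- The terms of $Z$ with $i<p\le m$ give at most $2\Gamma^2\sigma_2^2$.

Since $1\le\sigma_2\le\sigma_1$, the total is at most $\delta+8\Gamma^2\sigma_1^2=C\delta$.

## Appendix B: Why the windows must be doubled

First take $k=1$, one flavor, and the three grid points $t=-w,0,w$. With orthonormal vectors $v_1,v_2$ and a number $\Lambda\ge1$, set
$$U(-w)=\Lambda v_1,\qquad U(0)=v_1,\qquad U(w)=\Lambda v_2 .$$
A window of width $W<2w$ cannot contain both outer points, so $\delta_1(W)\le1$.

Suppose that one pair, with values $H_-,H_0,H_+$, has error at most $\Lambda/3$ on both $[-w,0]$ and $[0,w]$. The off-diagonal covariances require
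$$|H_-H_0|\ge2\Lambda/3,\qquad|H_0H_+|\le\Lambda/3,$$
so $H_-^2\ge4H_+^2$. The variances require
$$H_-^2\le4\Lambda^2/3,\qquad H_+^2\ge2\Lambda^2/3 .$$
These conditions are contradictory. Every collection thus has error greater than $\Lambda/3$, and $\Lambda$ is arbitrary.

For general $k$, add $k-1$ flavors whose gradients vanish except at $t=0$. There they equal $\Lambda'v_3,\dots,\Lambda'v_{k+1}$, with all the $v_j$ orthonormal. We still have $\delta_k(W)\le1$.

Suppose that error $\Lambda/3$ were attainable along a sequence $\Lambda'\to\infty$. The added columns of $H(0)$, divided by $\Lambda'$, would converge along a subsequence to $k-1$ orthonormal vectors in $\mathbb R^k$. The three vectors $H_-,H_0,H_+$ for the original flavor are bounded, as are their scalar products with the added columns. Along a further subsequence, they converge to vectors in the remaining one-dimensional subspace. These limits satisfy the inequalities just shown to be contradictory.

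## Appendix C: The moving frame

### 1. Exact covariances

Let $\hat k$ be the last coordinate vector of $\mathbb R^k$. Equations (11) and (12) give
$$V'=q\,\hat k^TO . \tag{C1}$$
Since $q$ is orthogonal to $u,\dots,u^{(k-1)}$, induction gives $h^{(j)}=V^Tu^{(j)}$ for $j\le k-1$.

The map $V^T$ preserves scalar products on the span of these derivatives. The derivatives of $h$ and of $u$ through order $k-1$ therefore have the same Gram matrix. By the Leibniz rule, so do the derivatives of $h\,\Delta g$ and $u\,\Delta g$. This matrix has rank $k$, so fewer than $k$ pairs cannot reproduce it.

### 2. The correlation bound

Take $s<t$ and define $y(\tau)=V(\tau)V(s)^Tu(s)$. This is a unit vector with $y(s)=u(s)$. By (C1), it obeys $y'=q\,(e_k\cdot y)$. Since $h(s)\cdot h(t)=u(t)\cdot y(t)$,
$$h(s)\cdot h(t)-u(s)\cdot u(t)=\int_s^t\big[q(\tau)\cdot u(t)\big]\big[e_k(\tau)\cdot y(\tau)\big]\,d\tau . \tag{C2}$$

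Let $X(\tau)$ be either $y(\tau)$ or the constant vector $u(t)$. In both cases $|X|=1$ and $e_i\cdot X'=0$ for $i\le k$. Let $\rho_j$ be the distance of $X$ from the span of $e_1,\dots,e_j$, so that
$$\rho_j^2=1-\sum_{i\le j}(e_i\cdot X)^2,\qquad\rho_0=1 .$$
By Eq. (11), the derivative of this sum telescopes:
$$(\rho_j^2)'=-2\kappa_j(e_j\cdot X)(e_{j+1}\cdot X),$$
with $\kappa_ke_{k+1}$ read as $q$. Thus $|(\rho_j^2)'|\le2\kappa_j\rho_{j-1}\rho_j$.

It follows that $\rho_j$ changes by at most the integral of $\kappa_j\rho_{j-1}$. To justify this at zeros of $\rho_j$, differentiate $\sqrt{\rho_j^2+\epsilon}$ and let $\epsilon\to0$.

All $\rho_j$ with $j\ge1$ vanish at a point $\tau_0$ where $X=e_1$. That point is $s$ for $X=y$, and $t$ for $X=u(t)$. Induction gives
$$\rho_j(\tau)\le K_1\cdots K_j\,\frac{|\tau-\tau_0|^j}{j!}.$$
Using $|e_k\cdot X|\le\rho_{k-1}$ and $|q\cdot X|\le\kappa_k\rho_k$, we obtain
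$$|e_k\cdot y|\le K_1\cdots K_{k-1}\frac{(\tau-s)^{k-1}}{(k-1)!},\qquad|q\cdot u(t)|\le K_1\cdots K_{k-1}K_k^2\,\frac{(t-\tau)^k}{k!}.$$
Substitution in (C2) and evaluation of the beta integral prove Eq. (13).

By Eq. (11), the leading Taylor terms of the two factors equal these bounds with $K_j$ replaced by $\kappa_j(s)$, apart from a sign $(-1)^{k-1}$ in the first. The error is therefore
$$(-1)^{k-1}(\kappa_1\cdots\kappa_k)^2\,\frac{(t-s)^{2k}}{(2k)!}+O\big(|t-s|^{2k+1}\big).$$

### 3. Uniqueness

Suppose that a smooth $\tilde h(t)\in\mathbb R^k$ has error $O(|t-s|^{2k-1})$ at every $s$. All derivatives of the error through total order $2k-2$ then vanish on $s=t$. The derivatives of $\tilde h$ and $h$ through order $k-1$ therefore have the same nonsingular Gram matrix.

Hence $\tilde h^{(j)}=\Omega\,h^{(j)}$ for $j\le k-1$, with $\Omega(t)$ smooth and orthogonal. Differentiating gives $\Omega'h^{(j)}=0$ for $j\le k-2$. The antisymmetric matrix $\Omega^T\Omega'$ thus has rank at most one, so it vanishes and $\Omega$ is constant.
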